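\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Good reduction of subvarieties of moduli of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

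\begin{abstract}
Let $W\subset\M_{g,n}$ be a subvariety over $\overline{\QQ}$ of codimension at most $g-1$, whose image in $\M_g$ has codimension at most $g-2$. We prove that the reduction of $W$ at any prime contains smooth pointed curves of $p$-rank zero, and that the pointed curves with everywhere good reduction are Zariski dense in $W$. Both bounds are sharp. The result applies to every component of every stratum of holomorphic differentials.
\end{abstract}
\maketitle

\section*{Introduction}
Reduction modulo a prime is the basic link between moduli of curves in characteristic zero and in positive characteristic. Since $\M_{g,n}$ is not proper, a subvariety can be lost in the process: all of its curves may become singular, or their marked points may collide.

For $g\geq 3$ the Picard group shows that this never happens to a divisor of $\M_g$. In characteristic zero its class is a positive multiple of the Hodge class $\lambda_1$, and $\lambda_1$ still has infinite order in characteristic $p$. In fact $\lambda_1$ generates the rational Picard group (Moriwaki, \cite{Mor}). It freely generates the integral one when $g\leq 5$ (Di Lorenzo, \cite{DL}) or $p\neq 2$ (Fringuelli and Viviani, \cite{FV}).

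In higher codimension, the results we know of concern particular loci and use their geometry. Smooth curves of $p$-rank zero were found in $\M_g$ in \cite{FvdG}, and in the hyperelliptic locus in \cite{GP} and \cite{Zhu}. Strata of differentials in characteristic $p$ are studied in the recent preprint \cite{Str}, where degenerate differentials are lifted to characteristic zero under a lower bound on $p$.

Here we find the exact range of codimensions in which \emph{every} subvariety survives at \emph{every} prime. Let $g\geq 2$ and $n\geq 0$. We call a subvariety of $\M_{g,n}$ \emph{large} if it has codimension at most $g-1$ and its image in $\M_g$ has codimension at most $g-2$. Good reduction of a pointed curve means that the curve stays smooth and the points stay distinct.

\begin{thm*}
Let $W\subset\M_{g,n}$ be a large subvariety over $\overline{\QQ}$.
\begin{enumerate}
\item For every prime $p$, the reduction of $W$ at any place above $p$ contains a family of smooth pointed curves of $p$-rank zero of dimension $\dim W-g$.
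\item The pointed curves in $W$ that have good reduction at all finite places of some number field are Zariski dense in $W$. They remain dense if we require the reductions above finitely many given primes to have $p$-rank zero.
\end{enumerate}
Neither bound in the definition of a large subvariety can be raised by one. The first bound is an independent condition only for $n\geq 2$.
\end{thm*}

There is a parallel statement for good reduction of the Jacobian, where the sharp bound on the codimension in $\M_g$ is $g-1$. Strata of holomorphic differentials have codimension exactly $g-1$ in $\M_{g,n}$, and they are large. Thus we obtain:

\begin{cor*}
Let $\mu=(m_1,\dots,m_n)$ be a partition of $2g-2$.
\begin{enumerate}
\item In every characteristic $p>0$ there is a smooth curve of genus $g$ and $p$-rank zero with a regular differential whose zeros have orders $m_1,\dots,m_n$.
\item In every component of the complex stratum of type $\mu$, the pointed curves with everywhere good reduction are Zariski dense.
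\end{enumerate}
\end{cor*}

The proof uses the class $\lambda_g\lambda_{g-1}\psi_2\cdots\psi_n$, whose vanishing on the boundary is due to Faber \cite{Fab} and to Buryak, Shadrin and Zvonkine \cite{BSZ}. We show that it has positive degree on every large subvariety in characteristic zero. For this we write the Chern forms of the Hodge bundle as averages, following Keel and Sadun \cite{KS}. The resulting infinitesimal condition involves two differentials; its analogue for one differential appears in the work of Colombo and Pirola \cite{CP}.

In characteristic $p$ the factor $\lambda_g$ is concentrated on the curves of $p$-rank zero, as in van der Geer's formula for the class of that locus \cite{vdG}. The remaining factors vanish on the boundary of the locus, so smooth curves must contribute. Finally, we pass from one prime to all primes by Rumely's local-global principle (\cite{Rum}, \cite{MB}).

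The method has two limits. It does not tell us whether the reduction is connected. It also says nothing about subvarieties that do not lift to characteristic zero, because the positivity comes from the Hodge metric.

\subsection*{Structure of the paper}
Section \ref{sec:zero} deals with characteristic zero. After two lemmas on products of differentials, we prove the required inequality in Theorem \ref{thm:positive}.

Section \ref{sec:p} deals with characteristic $p$. Its outcome is Theorem \ref{thm:criterion}, a numerical criterion for a complete family of stable pointed curves to have smooth members of $p$-rank zero.

In Section \ref{sec:red} we combine the two. The main results are Theorem \ref{thm:local} and Theorem \ref{thm:global}. Strata are treated in Corollary \ref{cor:strata}, and sharpness in Proposition \ref{prop:sharp}.

\section{Hodge integrals over subvarieties in characteristic zero}\label{sec:zero}
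We define the class $\alpha_{g,n}$ in (\ref{par:notation}) and recall its behaviour on the boundary in Lemma \ref{lm:boundary}. Proposition \ref{prop:chern} reduces the positivity of certain Hodge integrals to linear algebra on a single curve. From it we deduce Theorem \ref{thm:positive}.

\subsection{The class $\alpha_{g,n}$}
\begin{para}\label{par:notation}
Throughout, $g\geq 2$ and $n\geq 0$. Varieties are integral, and a subvariety of a stack is an integral closed substack. Chow groups have rational coefficients.

The Hodge bundle $\EE$ on $\Mb_{g,n}$ is pulled back from $\Mb_g$. We set $\lambda_i=c_i(\EE)$, and $\psi_i$ is the cotangent class at the $i$-th marked point. We keep these names after pulling back to any scheme over $\Mb_{g,n}$. Put
\[ \alpha_{g,n}:=\lambda_g\lambda_{g-1}\psi_2\cdots\psi_n, \]
with no $\psi$ classes if $n\leq 1$. Its degree $a$ is $2g-1$ for $n=0$ and $2g-2+n$ for $n\geq1$.

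A subvariety $W\subset\M_{g,n}$ over a field is large exactly when $\dim W\geq a$ and the image of $W$ in $\M_g$ has dimension at least $2g-1$.
\end{para}

\begin{para}\label{par:types}
Let $T$ be a projective variety over a field, with a morphism to the boundary of $\Mb_{g,n}$. On a finite cover of $T$, this morphism factors through the gluing map of one of the following stacks:
\begin{itemize}
\item[(a)] $\Mb_{g-1,n+2}$;
\item[(b)] $\Mb_{h,|I|+1}\times\Mb_{g-h,n-|I|+1}$, where $0<h<g$ and $I\subset\{1,\dots,n\}$;
\item[(c)] $\Mb_{0,|I|+1}\times\Mb_{g,n-|I|+1}$, where $|I|\geq 2$.
\end{itemize}
We say accordingly that $T$ is of type (a), (b) or (c). To prove that a product of Chern classes vanishes on $[T]$, we may replace $T$ by this cover.
\end{para}

\begin{lm}[{\cite[Lemma 1]{Fab}, \cite[Prop.~2.1]{BSZ}}]\label{lm:boundary}
We have $\lambda_g\cap[T]=0$ in type (a), $\lambda_g\lambda_{g-1}\cap[T]=0$ in type (b), and $\psi_2\cdots\psi_n\cap[T]=0$ in type (c). In particular $\alpha_{g,n}\cap[T]=0$.
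\end{lm}
\begin{proof}
In type (a), the residue at the node is a surjection $\EE\to\Ocal_T$.

In type (b), $\EE=\EE_1\oplus\EE_2$ with summands of ranks $h$ and $g-h$. Each term of $\lambda_g\lambda_{g-1}$ is divisible by $c_h(\EE_1)^2$ or by $c_{g-h}(\EE_2)^2$. These squares vanish by Mumford's relation $c(\EE_i)c(\EE_i^\vee)=1$ (\cite[\S5]{Mum83}), which passes to positive characteristic by specialization.

In type (c), at least $|I|-1$ of the classes $\psi_2,\dots,\psi_n$ come from $\Mb_{0,|I|+1}$, which has dimension $|I|-2$.
\end{proof}

\subsection{Products of differentials}
Let $C$ be a smooth complex curve of genus $g$, and write $H=H^0(C,K_C)$.

\begin{lm}\label{lm:one}
Let $N\subset H^0(C,2K_C)$ be a subspace of dimension at most $g-1$. Then $N\cap\omega H=0$ for general $\omega\in H$.
\end{lm}
\begin{proof}
Multiplication is a morphism $\PP(H)\times\PP(H)\to\PP(H^0(2K_C))$. It is finite, since $\Ocal(1)$ pulls back to an ample bundle. The preimage of $\PP(N)$ has dimension at most $g-2$, so it does not dominate the first factor.
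\end{proof}

\begin{lm}\label{lm:two}
Suppose that $C$ is not hyperelliptic and that $\dim N\leq g-2$. Then there are $\omega,\omega'\in H$ such that $\omega H+\omega'H$ has dimension $2g-1$ and meets $N$ trivially.
\end{lm}
\begin{proof}
Take $\omega$ general, and set $\overline H=H/\CC\omega$ and $Q=H^0(2K_C)/\omega H$. By Lemma \ref{lm:one} we may regard $N$ as a subspace of $Q$.

By the general position theorem (\cite[Ch.~III, \S1]{ACGH}), $\omega$ has $2g-2$ distinct zeros, and any $g-1$ of them span the corresponding hyperplane of the canonical space. Hence a nonzero element of $\overline H$ vanishes at no more than $g-2$ of these points. A product of two such elements vanishes at no more than $2g-4$ of them, so it is nonzero in $Q$.

Multiplication therefore defines a morphism
\[ \PP(\overline H)\times\PP(\overline H)\longrightarrow\PP(Q), \]
which is finite for the same reason as before. The preimage of $\PP(N)$ has dimension at most $g-3$, while $\dim\PP(\overline H)=g-2$. For general $\omega'$, the subspace $\omega'\overline H\subset Q$ thus has dimension $g-1$ and meets $N$ trivially.
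\end{proof}

\subsection{Positivity}
\begin{para}\label{par:hodge}
We use two facts on the Hodge metric of $\EE$.

The first is the curvature formula (see \cite[\S3]{KS}). Take a family of smooth curves over a complex manifold $S$, and a point $s$ with fibre $C$. Let
\[ \rho_s:H^0(C,2K_C)\longrightarrow T_s^\vee S \]
be the dual of the Kodaira--Spencer map. For an orthonormal basis $e_1,\dots,e_g$ of $H$, put $\theta_{jl}=\rho_s(e_je_l)$. Up to transposition and a positive constant, the curvature matrix of $\EE$ at $s$ is
\[ \Theta_{jj'}=\sum_l\theta_{jl}\wedge\overline{\theta}_{j'l}. \]

The second is the Chern--Weil formula in the presence of a boundary (\cite[\S5]{Kol}; see also \cite[Th.~1.4 and 3.1]{Mum77}). Let $S$ be smooth and projective, and let $D\subset S$ be a normal crossing divisor. Consider a polarized variation of Hodge structure on $S\setminus D$ with unipotent local monodromies. Then each Chern number of the canonical extension of a Hodge bundle is the integral over $S\setminus D$ of the corresponding product of Chern forms. This applies to $\EE$ for a family of stable curves over $S$ that is smooth over $S\setminus D$.
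\end{para}

\begin{para}
We treat two classes together, namely $\gamma_g:=\lambda_g$ and $\gamma_{2g-1}:=\lambda_g\lambda_{g-1}$. For $m\in\{g,2g-1\}$, call a subspace $U\subset H^0(C,2K_C)$ an \emph{$m$-space} if it has dimension $m$ and is of the form $\omega H$ (when $m=g$) or $\omega H+\omega'H$ (when $m=2g-1$).
\end{para}

\begin{prop}\label{prop:chern}
Let $S$ be a complex projective variety of dimension $m\in\{g,2g-1\}$, with a morphism to $\Mb_g$ whose image meets $\M_g$. Then $\int_S\gamma_m\geq 0$. The inequality is strict if $\rho_s$ is injective on some $m$-space, for some smooth point $s\in S$ lying over $\M_g$.
\end{prop}
\begin{proof}
Resolve singularities without changing the smooth points over $\M_g$. By (\ref{par:hodge}) it then suffices to show that the Chern form representing $\gamma_m$ is nonnegative, and that it is positive at a point $s$ as in the statement.

Give $\CC^g$ the standard Gaussian measure $d\nu$. For $w\in\CC^g$ put $\omega_w=\sum w_le_l$ and
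\[ \eta_j(w):=\rho_s(\omega_we_j)=\sum_lw_l\theta_{jl}. \]
We claim that, for every $J\subset\{1,\dots,g\}$,
\begin{equation}\label{eq:wick}
\det(\Theta_{jj'})_{j,j'\in J}=\int_{\CC^g}\bigwedge_{j\in J}\Bigl(\eta_j(w)\wedge\overline{\eta_j(w)}\Bigr)\,d\nu(w).
\end{equation}
Indeed, the integral of $\prod_{j\in J}w_{l_j}\overline{w}_{l'_j}$ is the number of permutations $\sigma$ of $J$ with $l'_j=l_{\sigma(j)}$ for all $j$. So the right hand side equals
\[ \sum_\sigma\sum_{(l_j)}\bigwedge_{j\in J}\Bigl(\theta_{jl_j}\wedge\overline\theta_{jl_{\sigma(j)}}\Bigr). \]
Permute the antiholomorphic factors so that the one with second index $l_j$ follows $\theta_{jl_j}$. This introduces the sign of $\sigma$, and the sum becomes $\sum_\sigma\operatorname{sgn}(\sigma)\bigwedge_j\Theta_{j\sigma^{-1}(j)}$, as claimed.

The $r$-th Chern form is a positive multiple of the sum of the principal $r\times r$ minors of $\sqrt{-1}\,\Theta$. By \eqref{eq:wick}, the form representing $\gamma_m$ is therefore an average of sums of forms
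\[ \bigwedge_{i=1}^m\bigl(\sqrt{-1}\,\xi_i\wedge\overline{\xi_i}\bigr). \]
For $m=g$ the covectors $\xi_i$ are the $\eta_j(w)$ with $1\leq j\leq g$. For $m=2g-1$ we add the $\eta_j(w')$ with $j\in J$, where $|J|=g-1$, and we average over both $w$ and $w'$. Each such form is nonnegative, and it is positive when the $\xi_i$ are independent.

Suppose that $\rho_s$ is injective on $\omega H$ and $m=g$. The $\xi_i$ are then independent when $\omega_w=\omega$. Suppose instead that $\rho_s$ is injective on the $(2g-1)$-space $\omega H+\omega'H$. Choose $e_g$ proportional to $\omega$, so that
\[ \omega e_1,\dots,\omega e_g,\ \omega'e_1,\dots,\omega'e_{g-1} \]
is a basis of this space. The $\xi_i$ are then independent when $\omega_w=\omega$, $\omega_{w'}=\omega'$ and $J=\{1,\dots,g-1\}$. In both cases the integrand is continuous, nonnegative and somewhere positive.
\end{proof}

\begin{thm}\label{thm:positive}
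Let $K$ be a field of characteristic zero, and let $W\subset\M_{g,n}$ be a subvariety over $K$ of dimension $d$. Let $Y$ be a projective variety with a finite surjection onto the closure of $W$ in $\Mb_{g,n}$, and let $A$ be an ample class on $Y$.
\begin{enumerate}
\item If $W$ is large, then $\int_Y\alpha_{g,n}A^{d-a}>0$.
\item If the image of $W$ in $\M_g$ has dimension at least $2g-2$, then $\int_Y\lambda_gA^{d-g}>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Descend to a finitely generated field, embed it in $\CC$, and treat each component of $Y_\CC$ separately. We may thus assume $K=\CC$. Put $m=2g-1$ in case (1) and $m=g$ in case (2). Let $e$ be the dimension of the image of $W$ in $\M_g$.

Let $y\in Y$ be a general point, with curve $C$. By generic smoothness $N=\ker\rho_y$ has dimension $3g-3-e$. We claim that some $m$-space $U$ meets $N$ trivially. In case (2) this is Lemma \ref{lm:one}. In case (1) it is Lemma \ref{lm:two}, unless $C$ is hyperelliptic.

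In that remaining case $W$ dominates the hyperelliptic locus, which has dimension $2g-1$. So $N$ is the anti-invariant part of $H^0(2K_C)$ under the hyperelliptic involution. Take $\omega,\omega'$ without common zeros. Then $\omega H+\omega'H$ consists of invariant elements, and it has dimension $2g-1$ by the base point free pencil trick. This proves the claim.

Choose an $m$-dimensional subspace $V\subset T_yY$ such that $U\to V^\vee$ is an isomorphism. For $b\gg0$, the divisors in $|bA|$ that pass through $y$ and are tangent to $V$ have no other base point, and their differentials at $y$ span the annihilator of $V$. Intersect $d-m$ general such divisors. We get an effective cycle of dimension $m$, all of whose components have points over $\M_g$. One component is smooth at $y$ with tangent space $V$. Proposition \ref{prop:chern} gives
\begin{equation}\label{eq:gamma}
\int_Y\gamma_mA^{d-m}>0.
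\end{equation}
This proves (2), and it proves (1) for $n\leq 1$.

It remains to insert the $\psi$ classes. For any subvariety $T\subset Y$ of dimension $2g-1+r$ and any nef classes $L_1,\dots,L_r$ we have
\begin{equation}\label{eq:nef}
\int_T\lambda_g\lambda_{g-1}L_1\cdots L_r\geq0.
\end{equation}
By continuity it is enough to check this for very ample $L_i$, and hence for $r=0$. Then it follows from Proposition \ref{prop:chern} if the image of $T$ in $\Mb_g$ meets $\M_g$, and from Lemma \ref{lm:boundary} if it does not.

By a theorem of Keel (\cite[Th.~0.4]{Kee}), each $\psi_i$ is nef, and it is big on every subvariety of $\Mb_{g,n}$ not contained in the boundary. So $\psi_i$ is nef and big on $Y$. By Kodaira's lemma, $\psi_i=\epsilon_iA+E_i$ with $\epsilon_i>0$ and $E_i$ an effective $\QQ$-Cartier divisor. Replace the $\psi_i$ by $\epsilon_iA$ one at a time, applying \eqref{eq:nef} to the components of $E_i$. We obtain
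\[ \int_Y\alpha_{g,n}A^{d-a}\geq\epsilon_2\cdots\epsilon_n\int_Y\lambda_g\lambda_{g-1}A^{d-2g+1}, \]
and the right hand side is positive by \eqref{eq:gamma}.
\end{proof}

\section{Hodge integrals and curves of $p$-rank zero in positive characteristic}\label{sec:p}
Here $k$ is a field of characteristic $p>0$ and $F$ is the absolute Frobenius. Lemma \ref{lm:localize} concentrates $\lambda_g$ on the curves of $p$-rank zero, whatever the dimension of that locus. Lemma \ref{lm:pboundary} disposes of its boundary, and Theorem \ref{thm:criterion} follows.

\subsection{Localization of the top Chern class}
\begin{lm}\label{lm:localize}
Let $X$ be a projective $k$-scheme, $\Gcal$ a vector bundle of rank $r$ on $X$, and $\varphi:F^*\Gcal\to\Gcal$ a homomorphism. Let $X_0\subset X$ be the closed set over which the associated $p$-linear map is nilpotent. Then, for every $z\in\CH_*(X)$, the class $c_r(\Gcal)\cap z$ is the pushforward of a class on $X_0$.
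\end{lm}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $q:\PP(\Gcal)\to X$ be the bundle of lines, with tautological sequence
\[ 0\longrightarrow L\longrightarrow q^*\Gcal\longrightarrow Q\longrightarrow0. \]
Since $F^*L=L^{\otimes p}$, the map $\varphi$ induces a section of $Q\otimes L^{\otimes(-p)}$. Let $Z$ be its zero scheme. The localized top Chern class (\cite[\S14.1]{Ful}) gives a class $z'\in\CH_*(Z)$ whose pushforward to $\PP(\Gcal)$ is $c_{r-1}(Q\otimes L^{\otimes(-p)})\cap q^*z$.

Write $h=-c_1(L)$. On a fibre of $q$ we have $c_i(Q)=h^i$, so there
\[ c_{r-1}(Q\otimes L^{\otimes(-p)})=(1+p+\dots+p^{r-1})h^{r-1}. \]
Hence $q_*z'=(1+p+\dots+p^{r-1})z$.

On $Z$ the map $\varphi$ preserves $L$. It induces a homomorphism $\overline\varphi:F^*Q\to Q$ and a section of $L^{\otimes(1-p)}$. Let $Z'\subset Z$ be the zero scheme of this section. Our coefficients are rational, so $c_1(L)\cap z'$ is the pushforward of a class $z''$ on $Z'$. By induction, $c_{r-1}(Q)\cap z''$ comes from the part of $Z'$ where $\overline\varphi$ is nilpotent. There $\varphi$ is zero on $L$ and nilpotent on $Q$, so this part lies over $X_0$. We conclude from $q^*c_r(\Gcal)=c_{r-1}(Q)c_1(L)$ and the projection formula.
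\end{proof}

\subsection{A numerical criterion}
\begin{para}\label{par:prank}
A stable curve $C$ has \emph{$p$-rank zero} if Frobenius is nilpotent on $H^1(C,\Ocal_C)$. Over an algebraically closed field this space contains the first cohomology of the dual graph, on which Frobenius is bijective. A curve of $p$-rank zero is therefore of compact type.
\end{para}

\begin{lm}\label{lm:pboundary}
Let $T$ be a projective variety over $k$ mapping to the boundary of $\Mb_{g,n}$. If all the curves over $T$ have $p$-rank zero, then $\lambda_{g-1}\psi_2\cdots\psi_n\cap[T]=0$.
\end{lm}
\begin{proof}
Type (a) is excluded by (\ref{par:prank}), and type (c) is covered by Lemma \ref{lm:boundary}. In type (b) we have
\[ \lambda_{g-1}=c_h(\EE_1)c_{g-h-1}(\EE_2)+c_{h-1}(\EE_1)c_{g-h}(\EE_2). \]
All the curves are of compact type, so $\EE_1$ and $\EE_2$ are the Hodge bundles of principally polarized abelian schemes of positive relative dimension. By a theorem of van der Geer \cite{vdG}, the top Chern class of the Hodge bundle vanishes in the rational Chow ring of $\mathcal A_h$, for every $h\geq1$ and in every characteristic. Hence both terms vanish.
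\end{proof}

\begin{thm}\label{thm:criterion}
Let $X$ be a projective $k$-scheme of pure dimension $d$ with a morphism to $\Mb_{g,n}$, and let $A$ be the class of a line bundle on $X$.
\begin{enumerate}
\item If $d\geq a$ and $\int_X\alpha_{g,n}A^{d-a}\neq0$, then $X$ contains a subvariety of dimension $d-g$ that parametrizes curves of $p$-rank zero and whose generic point lies over $\M_{g,n}$.
\item If $d\geq g$ and $\int_X\lambda_gA^{d-g}\neq0$, then some curve over $X$ has $p$-rank zero.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\pi:\mathcal C\to X$ be the family of curves. Apply Lemma \ref{lm:localize} to the Frobenius on $R^1\pi_*\Ocal_{\mathcal C}=\EE^\vee$. We get
\[ \lambda_g\cap[X]=\sum_jb_j[T_j], \]
where $b_j\in\QQ$ and the $T_j$ are subvarieties of dimension $d-g$ parametrizing curves of $p$-rank zero. This gives (2). In case (1) we have
\[ \sum_jb_j\int_{T_j}\lambda_{g-1}\psi_2\cdots\psi_nA^{d-a}\neq0, \]
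so by Lemma \ref{lm:pboundary} some $T_j$ does not map to the boundary.
\end{proof}

\section{Good reduction of subvarieties of moduli of curves}\label{sec:red}
We now compare the two previous sections in a flat family. Theorem \ref{thm:local} concerns one prime and Theorem \ref{thm:global} concerns all primes at once. Together with Proposition \ref{prop:sharp} they give the theorem of the introduction, whose corollary is Corollary \ref{cor:strata}.

\subsection{The local case}
\begin{para}\label{par:model}
By \cite[Th.~16.6]{LMB} there is a scheme $P$ with a finite surjection $P\to\Mb_{g,n}$ over $\ZZ$. It is finite over the coarse moduli space, which is projective over $\ZZ$ (\cite{Knu}). Let $A$ be the pullback of an ample class from the coarse space.

Let $R$ be a discrete valuation ring or the ring of integers of a number field, with fraction field $K$ of characteristic zero. Let $W\subset\M_{g,n}$ be a subvariety over $K$ of dimension $d$. Choose a subvariety $Y_K\subset P_K$ mapping onto the closure of $W$, and let $Y$ be its closure in $P_R$. Then $Y$ is integral, flat and projective over $R$, and its fibres have pure dimension $d$. We call $Y$ a \emph{model} of $W$.

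We write $Y^{\rm sm}\subset Y^{\rm ct}\subset Y$ for the open sets lying over $\M_{g,n}$ and over the curves of compact type.
\end{para}

\begin{prop}\label{prop:model}
Let $k$ be the residue field of a maximal ideal of $R$.
\begin{enumerate}
\item If $W$ is large, then $Y^{\rm sm}_k$ is not empty. If $k$ has characteristic $p>0$, it contains a subvariety of dimension $d-g$ parametrizing curves of $p$-rank zero.
\item If the image of $W$ in $\M_g$ has dimension at least $2g-2$, then $Y^{\rm ct}_k$ is not empty. If $k$ has characteristic $p>0$, it contains a point of $p$-rank zero.
\end{enumerate}
\end{prop}
\begin{proof}
Chern numbers of vector bundles on $Y$ are the same on all fibres (\cite[\S20.3]{Ful}). By Theorem \ref{thm:positive} we have $\int_{Y_k}\alpha_{g,n}A^{d-a}>0$ in case (1), and $\int_{Y_k}\lambda_gA^{d-g}>0$ in case (2). If $Y_k^{\rm sm}$, respectively $Y_k^{\rm ct}$, were empty, Lemma \ref{lm:boundary} would make this number zero. The assertions on the $p$-rank follow from Theorem \ref{thm:criterion}.
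\end{proof}

The next standard lemma lets us prescribe reductions while avoiding a closed subset of the generic fibre.

\begin{lm}\label{lm:blowup}
Let $X$ be an integral separated $R$-scheme of finite type that surjects onto $\Spec R$. Let $Z\subsetneq X_K$ be closed, and let $x_1,\dots,x_r$ be closed points of $X$ over distinct maximal ideals $\mathfrak p_1,\dots,\mathfrak p_r$. Then there is an $R$-morphism $X'\to X$ such that:
\begin{itemize}
\item $X'$ is integral, separated, of finite type and surjective over $\Spec R$;
\item $X'_K=X_K\setminus Z$;
\item the fibre of $X'$ over $\mathfrak p_i$ maps to $x_i$.
\end{itemize}
\end{lm}
\begin{proof}
Blow up the points $x_i$. The exceptional divisor $E_i$ is a nonempty Cartier divisor inside the fibre over $\mathfrak p_i$, so its support is a union of components of that fibre. Remove the other components of these fibres, and remove the closure of $Z$. The fibres of this closure have dimension less than $\dim X_K$, so it contains no component of any fibre. The remaining open subscheme therefore surjects onto $\Spec R$.
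\end{proof}

\begin{para}\label{par:lift}
Suppose that $R$ is a discrete valuation ring. A faithfully flat $R$-scheme of finite type has a point with values in a discrete valuation ring $R'$ that dominates $R$ and whose fraction field is finite over $K$. This follows from \cite[17.16.2]{EGA} and the Krull--Akizuki theorem. Applying it to $X'$, we see that every closed point of the special fibre of $X$ is the reduction of such a point, with generic point outside $Z$.
\end{para}

\begin{thm}\label{thm:local}
Let $R$ be a discrete valuation ring with fraction field $K$ of characteristic zero and residue field $k$. Let $W\subset\M_{g,n}$ be a large subvariety over $K$, and let $\Wcal$ be its closure in $\M_{g,n}$ over $R$.
\begin{enumerate}
\item The special fibre $\Wcal_k$ is not empty, and the pointed curves with potentially good reduction are Zariski dense in $W$.
\item If $k$ has characteristic $p>0$, the locus of curves of $p$-rank zero in $\Wcal_k$ has dimension at least $\dim W-g$.
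\end{enumerate}
\end{thm}
\begin{proof}
Take a model $Y$. The morphism $Y^{\rm sm}\to\M_{g,n}$ over $R$ is finite, with image $\Wcal$. Apply Proposition \ref{prop:model}(1), and then (\ref{par:lift}) with $X=Y^{\rm sm}$.
\end{proof}

\subsection{The global case}
\begin{para}\label{par:rumely}
We use Rumely's theorem in the following form (\cite{Rum}, \cite[Th.~1.7]{MB}). Let $K$ be a number field. Let $X\to\Spec\Ocal_K$ be separated, surjective and of finite type, with $X$ irreducible and $X_K$ geometrically irreducible. Then $X(\Ocal_L)\neq\emptyset$ for some finite extension $L$ of $K$.
\end{para}

\begin{thm}\label{thm:global}
Let $W\subset\M_{g,n}$ be a subvariety over $\overline\QQ$, let $W'\subset W$ be a dense open substack, and let $\Sigma$ be a finite set of prime numbers.
\begin{enumerate}
\item If $W$ is large, there are a number field $L$ and a smooth $n$-pointed curve over $\Ocal_L$ whose generic fibre lies in $W'$.
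\item If the image of $W$ in $\M_g$ has dimension at least $2g-2$, there are a number field $L$ and a curve in $W'(L)$ whose Jacobian extends to an abelian scheme over $\Ocal_L$.
\end{enumerate}
In both cases we can require the fibres at all places above each $p\in\Sigma$ to have $p$-rank zero.
\end{thm}
\begin{proof}
Choose a subvariety of $P_{\overline\QQ}$ mapping onto the closure of $W$. Let $K$ be a number field over which this subvariety, $W$ and $W'$ are defined. We obtain a model $Y$ over $\Ocal_K$ with geometrically irreducible generic fibre.

Put $X=Y^{\rm sm}$ in case (1) and $X=Y^{\rm ct}$ in case (2). By Proposition \ref{prop:model}, $X$ surjects onto $\Spec\Ocal_K$, and it has a closed point of $p$-rank zero over each prime of $K$ above $\Sigma$. Apply Lemma \ref{lm:blowup} to these points, taking for $Z$ the complement of the preimage of $W'$.

By (\ref{par:rumely}) the resulting scheme $X'$ has a point over some $\Ocal_L$. Its image in $\Mb_{g,n}$ is a stable pointed curve over $\Ocal_L$ with generic fibre in $W'$ and with the required $p$-ranks. In case (1) this curve is smooth. In case (2) its fibres are of compact type, so its Jacobian is an abelian scheme.
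\end{proof}

\subsection{Strata of differentials}
\begin{para}
Let $\mu=(m_1,\dots,m_n)$ be positive integers with sum $2g-2$. The condition $K_C\simeq\Ocal_C(\sum m_ix_i)$ defines a closed substack $\Pcal(\mu)\subset\M_{g,n}$ over $\ZZ$. Over $\CC$ it is nonempty and of pure dimension $2g-2+n$; its components are classified in \cite{KZ}.
\end{para}

\begin{cor}\label{cor:strata}
Let $W$ be an irreducible component of $\Pcal(\mu)$ over $\overline\QQ$. The pointed curves with everywhere good reduction are Zariski dense in $W$, and the reduction of $W$ at any place above any prime $p$ contains a smooth pointed curve of $p$-rank zero. In particular, $\Pcal(\mu)$ has a point of $p$-rank zero over $\overline{\mathbb F}_p$ for every $p$.
\end{cor}
\begin{proof}
On a fixed curve $C$, the class of $\sum m_ix_i$ is not constant as $x_1$ moves. So the fibres of $W\to\M_g$ have dimension at most $n-1$, and the image has dimension at least $2g-1$. Thus $W$ is large, and Theorems \ref{thm:local} and \ref{thm:global} apply. The reduction of $W$ lies in $\Pcal(\mu)$ because this substack is closed.
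\end{proof}

\subsection{Sharpness of the bounds}
\begin{prop}\label{prop:sharp}
Let $p$ be an odd prime. There are subvarieties over $\overline\QQ$ as follows.
\begin{enumerate}
\item For every $n\geq0$, one of codimension $g-1$ in $\M_{g,n}$ whose image in $\M_g$ has codimension $g-1$, and whose reduction at every place above $p$ is empty.
\item For every $n\geq2$, one of codimension $g$ in $\M_{g,n}$ whose image in $\M_g$ has codimension $g-2$, and whose reduction at every place above $p$ is empty.
\item One of dimension $2g-3$ in $\M_g$ in which no Jacobian has potentially good reduction at a place above $p$.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{par:lift}) it is enough to exclude good reduction on a dense open subset. Recall that a smooth hyperelliptic curve over a strictly henselian discrete valuation ring of odd residue characteristic is a double cover of $\PP^1$ branched along $2g+2$ disjoint sections.

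For (1), take the closure in $\M_g$ of the family
\[ y^2=x(x-1)(x-p)\prod_{i=1}^{2g-2}(x-t_i). \]
It has dimension $2g-2$. The branch points $0,1,\infty,p$ have a cross-ratio that is not a $p$-adic unit, so no member has potentially good reduction. The preimage in $\M_{g,n}$ is the required subvariety.

For (2), take all curves
\[ y^2=x(x-1)\prod_{i=1}^{2g-1}(x-t_i) \]
that are unramified over $x=p$. Let $x_1,x_2$ be the two points over $x=p$, and let $x_3,\dots,x_n$ be arbitrary. A component of the closure of this family has dimension $2g-3+n$ and dominates the hyperelliptic locus. Suppose that the underlying curve has good reduction. The branch points $0,1,\infty$ stay distinct, so $x$ is a coordinate on the quotient of the smooth model. Then $x_1$ and $x_2$ both reduce to the ramification point over $0$.

For (3), let $E$ be an elliptic curve with $j$-invariant $1/p$. The double covers of $E$ branched at $2g-2$ points form a locus of dimension $2g-3$ in $\M_g$, and we take a component of its closure. Their Jacobians have $E$ as an isogeny factor, and $E$ does not have potentially good reduction above $p$.
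\end{proof}

\end{document}
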